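\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\begin{document}
\title{Stability criterion for Abelian gluon waves in pure QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-loop gluon fluctuation operator in infinite volume, in the
background of an arbitrary monochromatic Abelian wave of bounded energy density.
Its positivity is proved to be equivalent, up to explicit numerical factors, to a
Hardy inequality for the energy density. All magnetic and electric spherical waves
are stable below an amplitude which does not depend on their angular momentum.
This was previously supported only by numerical results for low axially symmetric
modes in a finite domain. Conversely, an index argument shows that a stable wave
is everywhere weak, decays at infinity, and carries an incoming power of at most
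$\pi M^2/2q^2$, where $M$ is the frequency and $q$ is the largest gluon charge.
As an application we consider one-gluon modes of a spherical cavity.
\end{abstract}
\maketitle

Many pictures of color confinement describe the QCD vacuum as a condensate of
classical fields, and such fields have to withstand gluon fluctuations. A constant
color magnetic field \cite{savv} fails this test because of the Nielsen-Olesen
negative mode \cite{NO}, and negative modes have been found in inhomogeneous
static fields as well \cite{iwa}. Time periodic solutions were proposed as a way
out in \cite{kim,plb}. Pak and Zhang \cite{PZ} suggested that the elements of the
vacuum are Abelian spherical waves. They found numerically that the fluctuation
spectrum is positive for the modes with $m=0$, $l\le4$ in domains of radius up to
$200$. Related finite domain calculations are given in \cite{axial,singlet}, and
for non-Abelian waves an instability at large amplitude was observed in
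\cite{plb}. To our knowledge no analytic proof has been given. A finite domain
cannot settle the question, since the field strength falls off only as $1/r$.
In this Letter we prove stability for all $l$ and $m$ in infinite volume, and we
characterize the stable waves among all monochromatic Abelian backgrounds.

Consider the Lagrangian ${\cal L}=-\frac14F^a_{\mu\nu}F^{a\mu\nu}$ with a compact
gauge group, which is $SU(3)$ for QCD. Let $\xi$ be a constant unit color vector,
rotated into the Cartan subalgebra. Every Maxwell field ${\cal A}_\mu$ gives a
Yang-Mills solution $A^a_\mu=\xi^a{\cal A}_\mu$. Its gluon fluctuations are
governed by the operator
\begin{equation}
{\cal K}^{ab}_{\mu\nu}=-\delta_{\mu\nu}(D_\rho D_\rho)^{ab}-2gf^{acb}F^c_{\mu\nu}.
\end{equation}
Following \cite{plb,PZ}, we contract the four indices with the Euclidean metric
and keep the background real and periodic in $t$. Throughout, a wave is called
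\emph{stable} if ${\cal K}\ge0$ on all smooth fluctuations with compact support
in $\mathbb R^4$.

Neutral gluons see a free operator, and the gluon associated with a root $\alpha$
has charge $g\,\alpha\cdot\xi$. The sufficient conditions below are monotonic in
the charge, and the necessary ones hold for every root. It is therefore enough to
consider the largest charge $q$. One has $q=g$ for $SU(2)$, and $q=g\cos(\pi/12)$
for the Weyl symmetric direction $A^3=A^8$ of \cite{PZ}. For a wave of frequency
$M$ we measure lengths and times in units of $1/M$ and set $A=q{\cal A}/M$. Then
\begin{equation}
A_t=0,\quad \vec A=\operatorname{Re}\big(\vec a(\vec x)e^{-it}\big),\quad
\operatorname{div}\vec a=0,\quad \Delta\vec a=-\vec a. \label{wave}
\end{equation}
We assume only that the energy density is bounded. This means
$\sup|\vec a|<\infty$, and all derivatives of $\vec a$ are then bounded too.
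Stability is the non-negativity of the form
\begin{equation}
Q[\Psi]=\int d^4x\,\big(|D_\mu\Psi_\nu|^2+2iF_{\mu\nu}\bar\Psi_\mu\Psi_\nu\big),
\qquad D_\mu=\partial_\mu-iA_\mu . \label{Q}
\end{equation}

The time averaged energy density equals $M^4w/4q^2$, where $w$ and its Hardy
constant are
\begin{equation}
w=|\vec a|^2+|\curl\vec a|^2,\qquad
\Ha=\sup_f\frac{\int wf^2\,d^3x}{\int|\nabla f|^2\,d^3x}.
\end{equation}
The supremum is over real $f$ of compact support. Constants of this kind are
familiar from the theory of Schr\"odinger forms \cite{MV}. Of special interest are
superpositions of plane waves with a square integrable amplitude,
\begin{equation}
\vec a(\vec x)=\big\langle\vec h(\vec n)\,e^{i\vec n\cdot\vec x}\big\rangle,
\qquad \vec n\cdot\vec h=0, \label{herg}
\end{equation}
where $\langle\dots\rangle$ is the mean over the unit sphere. They include the
magnetic and electric harmonics \cite{jackson} used in \cite{PZ},
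\begin{equation}
\vec a^{\,\mathfrak m}=\kappa\,j_l(r)\vec X,\qquad
\vec a^{\,\mathfrak e}=\curl\vec a^{\,\mathfrak m},\qquad
\vec X=\frac{\vec LY}{\sqrt{l(l+1)}}. \label{harm}
\end{equation}
Here $l\ge1$, $\kappa>0$ is the amplitude, and $Y=\sum_mc_mY_{lm}$ is any
normalized combination. Our result consists of three statements.

(i) {\it A wave with $\Ha\le1/2$ is stable. In particular, the wave (\ref{herg})
is stable if $\sup|\vec h|^2\le1/8$.}

(ii) {\it Every stable wave has the form (\ref{herg}) and obeys}
\begin{equation}
\langle|\vec h|^2\rangle\le1,\qquad |\vec a|^2\le2/3,\qquad \Ha\le13. \label{nec}
\end{equation}

(iii) {\it There is a constant $\kappa_0>0$, independent of $l$ and $c_m$, such
that both harmonics (\ref{harm}) are}
\begin{equation}
\text{\it stable for }\ \kappa^2\le\max\Big\{\frac{\pi}{2l+1},\,\kappa_0^2\Big\},
\qquad \text{\it unstable for }\ \kappa^2>4\pi. \label{window}
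\end{equation}

The mechanism behind (i) is that oscillation in time turns the long range spin
term in (\ref{Q}) into a potential quadratic in the field. Write
$F=\operatorname{Re}(\hat Fe^{-it})$, so that
$\sum_{\mu\nu}|\hat F_{\mu\nu}|^2=2w$. Antisymmetry gives, for any complex
vectors $y,z$,
\[
|\hat F_{\mu\nu}y_\mu z_\nu|
=\tfrac12|\hat F_{\mu\nu}(y_\mu z_\nu-y_\nu z_\mu)|\le\sqrt w\,|y||z|.
\]
Fix $\vec x$, and let $y(p)$ be the modulus of the unitary Fourier transform of
$\Psi$ in $t$. The time derivative term and the spin term together are at least
\[
\int dp\,\big(p^2y(p)^2-2\sqrt w\,y(p)y(p+1)\big).
\]
This is the form of the Mathieu operator $-\partial_t^2-2\sqrt w\cos t$, whose
spectrum on the line begins at the lowest periodic eigenvalue \cite{RS}. On
periodic functions the form is $\sum_kk^2y_k^2-2\sqrt w\sum_ky_ky_{k+1}$. For each
pair of neighbors use $2\sqrt w\,y_ky_{k'}\le wy_k^2+y_{k'}^2$, where $k$ is the
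one closer to zero. The term $y_0^2$ then loses $2w$, and every other term loses
$w+1\le w+k^2$. Hence the spectrum lies above $-2w$. With the diamagnetic
inequality $|\vec D\Psi|\ge|\nabla|\Psi||$ \cite{LL} we obtain
\begin{equation}
Q[\Psi]\ge\int d^4x\,\big(|\nabla|\Psi||^2-2w|\Psi|^2\big), \label{lower}
\end{equation}
which is non-negative for $\Ha\le1/2$.

To estimate $\Ha$ for the wave (\ref{herg}), split $\vec h=\vec h_++\vec h_-$
into helicity components. The corresponding fields satisfy
$\curl\vec a_\pm=\pm\vec a_\pm$, so $w=2(|\vec a_+|^2+|\vec a_-|^2)$. Two unit
polarization vectors of equal helicity have an overlap of modulus
$(1+\vec n\cdot\vec n')/2$. Therefore
\[
w=\big\langle\big\langle k(\vec n,\vec n')\,
e^{i(\vec n-\vec n')\cdot\vec x}\big\rangle\big\rangle,\qquad
|k|\le(1+\vec n\cdot\vec n')\sup|\vec h|^2 .
\]
We now use the majorant idea of Hardy and Littlewood \cite{HL}. Define a real
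function $f_*$ through its Fourier transform, $\hat f_*=|\hat f|$. It has the same
Dirichlet integral as $f$, and the Fourier transform of $f_*^2$ dominates the
modulus of that of $f^2$. Since $\langle e^{i\vec n\cdot\vec x}\rangle=j_0$ and
$\langle\vec n\,e^{i\vec n\cdot\vec x}\rangle=ij_1\vec x/r$, it follows that
\[
\int wf^2\le\sup|\vec h|^2\int(j_0^2+j_1^2)f_*^2 .
\]
One has $\int_0^r(j_0^2+j_1^2)s^2ds=r-r^{-1}\sin^2r\le r$. Integration by parts
along each ray, followed by the Hardy inequality, gives
\[
\int(j_0^2+j_1^2)f_*^2\,r^2dr\le2\int r|f_*\partial_rf_*|\,dr
\le4\int(\partial_rf_*)^2r^2dr .
\]
Thus $\Ha\le4\sup|\vec h|^2$, and (i) is proved.

For (ii) we take a real function $f(\vec x)$ of compact support and the trial
fluctuation
\begin{equation}
\Psi_t=f,\qquad \vec\Psi=if\,\partial_t\vec A .
\end{equation}
It is multiplied by a slowly varying cutoff in $t$, which replaces the integrand
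of $Q$ by its time average. Let a dot denote $\partial_t$ and put
$u=|\vec a|^2/2$. Using $\Delta\dot A=-\dot A$ in one integration by parts, we
find that the integrand is
\[
(1+\dot A^2)|\nabla f|^2
+\big(A^2+\ddot A^2+\dot A^2+A^2\dot A^2-4\dot A^2\big)f^2,
\]
where the last term comes from the spin coupling. Each of $A^2$, $\dot A^2$,
$\ddot A^2$ has the time average $u$. Also $A^2+\dot A^2=2u$, so that
$A^2\dot A^2\le u^2$. A stable wave therefore satisfies
\begin{equation}
\int u(1-u)f^2\,d^3x\le\int(1+u)|\nabla f|^2\,d^3x. \label{trial}
\end{equation}

This inequality is informative only where the field is weak. The main difficulty
is to exclude waves which remain strong arbitrarily far away. In parts 1--3 of the
Supplemental Material we prove, for any amplitude, that stability implies
\begin{equation}
\int_{r<R}|\vec a|^2d^3x\le CR\quad\text{for all }R. \label{flux}
\end{equation}
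The proof compares ${\cal K}$ with the square of the Dirac operator. Stability
forces the low Dirac modes to avoid the field, while an index argument produces
such modes near every point.

By a classical result \cite{HW}, rederived in part 4, (\ref{flux}) implies that
the wave has the form (\ref{herg}), that $u\to0$ at infinity, and that
\begin{equation}
\int_{r<R}u\,d^3x=\pi\langle|\vec h|^2\rangle R+o(R). \label{asym}
\end{equation}
Insert $f=r^{-1/2}\zeta(T^{-1}\ln r)$ into (\ref{trial}), with a smooth $\zeta$
supported in $(1,2)$, and let $T\to\infty$. After a radial integration by parts
the left side is $\pi\langle|\vec h|^2\rangle T\int\zeta^2+o(T)$. The right side
is $\pi T\int\zeta^2+o(T)$. Hence $\langle|\vec h|^2\rangle\le1$. If this bound is
violated, there are negative modes supported outside any given ball.

The projector transverse to $\vec n$ has the mean $2/3$ times the identity, so the
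Cauchy-Schwarz inequality gives $|\vec a|^2\le\frac23\langle|\vec h|^2\rangle\le
\frac23$. Now $u\le1/3$ everywhere. For $\|\nabla f\|=1$, where $\|\cdot\|$ is the
$L^2$ norm, Eq.~(\ref{trial}) yields $\|f\vec a\|^2\le4$. From
$\curl\curl\vec a=\vec a$ we get
\[
\|f\curl\vec a\|^2\le\|f\vec a\|^2+2\sqrt{2/3}\,\|f\curl\vec a\|,
\]
so $\|f\curl\vec a\|<3$. Thus $\Ha\le4+9$, which completes the proof of (ii).

Both harmonics (\ref{harm}) have $|\vec h|=\kappa|\vec X|$, and hence
$\langle|\vec h|^2\rangle=\kappa^2/4\pi$. The instability in (\ref{window})
follows from (ii). At the north pole only the terms $m=\pm1$ contribute to
$\vec X$. They have orthogonal polarizations and squared modulus $(2l+1)/8\pi$.
Any point can be rotated to the pole, so $|\vec X|^2\le(2l+1)/8\pi$ everywhere,
and (i) gives stability for $\kappa^2\le\pi/(2l+1)$. In particular, all dipole
waves of unit amplitude are stable. In part 5 we show that $\Ha\le C\kappa^2$ with
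an absolute constant $C$. This supplies $\kappa_0$ and proves (iii).

Statement (ii) restricts the way in which a vacuum can be built from such waves.
In physical units, the energy inside a large sphere of radius $R$ is
asymptotically $\pi\langle|\vec h|^2\rangle M^2R/q^2$, shared equally between the
incoming and outgoing waves. The incoming power of a stable wave thus obeys
\begin{equation}
P\le\frac{\pi M^2}{2q^2}.
\end{equation}
{\it A monochromatic Abelian wave of bounded energy density which does not decay
at infinity is unstable, however small its amplitude.} This covers plane waves and
all their nonzero finite sums. Dilution does not remove the restriction. For
finitely many spherical waves of the same frequency and color direction, centered
at points $\vec x_j$, one has
$\vec h=\sum_j\vec h_je^{-i\vec n\cdot\vec x_j}$. By (i) the system is stable for
all positions if $\sum_j\sup|\vec h_j|\le8^{-1/2}$. At large separations the cross
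terms in $\langle|\vec h|^2\rangle$ tend to zero, so a widely separated system is
unstable if $\sum_j\kappa_j^2>4\pi$.

As an application, consider the cavity modes which describe free Abelian glueballs
in \cite{PZ}. For a cavity of radius $r_0$, the number $\tilde M=Mr_0$ is a
positive zero of $\chi(r)=rj_l(r)$ or of $\chi'$. We normalize each mode to
contain one quantum, that is, energy $M$ inside the cavity. With
$\Lambda=l(l+1)$ and the function $e(r)$ of part 4, this gives
\begin{equation}
\kappa^2=\frac{4q^2}{\tilde Me(\tilde M)}\le\frac{4q^2}{\tilde M-\sqrt\Lambda}.
\end{equation}
Each $\tilde M$ exceeds the first zero of $J'_\nu$, $\nu=l+\frac12$. That zero is
larger than $\nu$ and behaves as $\nu+0.8086\,\nu^{1/3}$ at large $\nu$
\cite{DLMF}. So the last denominator is positive, and it stays below any given
bound for only finitely many pairs $(l,\tilde M)$. By (iii), at any coupling all
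but finitely many of these modes are stable, and at sufficiently weak coupling all
of them are. This holds in the whole space, and hence also for fluctuations which
vanish outside the cavity.

In conclusion, the stability of a monochromatic Abelian wave is controlled by a
single quantity: $\Ha\le1/2$ is sufficient and $\Ha\le13$ is necessary. Spherical
waves of every multipolarity are stable in infinite volume in a common range of
amplitudes, and no stable wave of this class fills space. We have not determined
the exact thresholds between the bounds, nor evaluated $\kappa_0$. The results
concern the one-loop criterion of \cite{plb,PZ} and make no claim about real time
evolution or pair creation. Non-Abelian backgrounds, superpositions of different
frequencies, and condensates of waves confined to separate cavities require
further study.

\begin{center}{\bf Supplemental Material}\end{center}

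In parts 1--3 the wave (\ref{wave}) is assumed stable. Norms are taken on
$\mathbb R^4$ unless a region is indicated, and constants $C$ may depend on
$\sup|\vec a|$. Let $\gamma_\mu$ be Hermitian Euclidean Dirac matrices. We write
$\hat A=\gamma_\mu A_\mu$, $\Di_0=-i\gamma_\mu\partial_\mu$ and
$\Di=\Di_0-\hat A$.

\medskip
{\bf 1. An estimate for the Dirac operator.} We claim that
\begin{equation}
\|\nabla\psi\|+\big\||\vec a|\psi\big\|\le C\|\Di\psi\| \label{coer}
\end{equation}
for all spinors $\psi$ in the Sobolev space $H^1$, where $\nabla$ now includes
$\partial_t$. It suffices to treat smooth $\psi$ of compact support. Since $\Di$
reverses chirality, each chirality can be treated separately. We take the upper
one, the other being identical.

The relation between the vector and spinor operators is familiar from instanton
physics \cite{BCL}. One has $\Di^2=-D^2+\Sigma$, where
$\Sigma=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}
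=\operatorname{diag}(\Sigma_+,\Sigma_-)$. The blocks $\Sigma_\pm$ are traceless
and represent the two dual parts of $F$. The identity
$[\Sigma,\gamma_\nu]=2i\gamma_\mu F_{\mu\nu}$ gives
\[
\gamma_\mu({\cal K}\Psi)_\mu=\Di^2\gamma_\mu\Psi_\mu-\gamma_\mu\Psi_\mu\Sigma .
\]
Identify $\Psi$ with the upper right block $W$ of $\gamma_\mu\Psi_\mu$. This is an
arbitrary complex $2\times2$ matrix with
$\operatorname{tr}W^\dagger W=2|\Psi|^2$, and its columns are spinors of upper
chirality. The Hermitian form associated with $Q$ becomes
\begin{equation}
2Q(Z,W)=(\Di Z,\Di W)-\int\operatorname{tr}(Z^\dagger W\Sigma_-). \label{polar}
\end{equation}
Take $W_j=\psi\eta_j^\dagger$ with a constant orthonormal basis $\eta_1,\eta_2$.
Because $\Sigma_-$ is traceless, $Q[W_1]+Q[W_2]=\|\Di\psi\|^2$. Both terms are
non-negative. The Cauchy-Schwarz inequality for the non-negative form $Q$ then
gives $|Q(Z,W_j)|\le C\|Z\|_{H^1}\|\Di\psi\|$ for every $Z$. By (\ref{polar}),
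\begin{equation}
\|\Sigma_-\otimes\psi\|_{H^{-1}}\le C\|\Di\psi\|, \label{neg}
\end{equation}
where $\Sigma_-\otimes\psi$ collects the products of all entries of $\Sigma_-$
with $\psi$.

Tile $\mathbb R^4$ by closed unit cubes $I$, and let $I^*$ be the concentric cube
of side $3$. Put $s=\sup_I|\vec a|$ and $s_*=\sup_{I^*}|\vec a|$. For every
$\epsilon>0$ there is $C_\epsilon$ such that, for all $I$ and $\psi$,
\begin{equation}
s^2\|\psi\|_I^2\le\epsilon s_*^2\|\psi\|^2_{I^*}
+C_\epsilon\big(\|\Di\psi\|^2_{I^*}
+\|\Sigma_-\otimes\psi\|^2_{H^{-1}(I^*)}\big). \label{local}
\end{equation}
Indeed, suppose that this fails with $C_\epsilon=j$ for each $j=1,2,\dots$.
Translate the cubes to a fixed position, obtaining waves $\vec a_j$ and spinors
$\psi_j$ with $\|\psi_j\|_{I^*}=1$. Set $\vec b_j=\vec a_j/s_{*j}$. The failure of
(\ref{local}) implies
\[
\sup_I|\vec b_j|^2\ge\epsilon,\quad \|\psi_j\|^2_I\ge\epsilon,\quad
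\|\Di\psi_j\|_{I^*}\to0,\quad
\|\Sigma_-[\vec b_j]\otimes\psi_j\|_{H^{-1}(I^*)}\to0 .
\]
The $\vec b_j$ solve (\ref{wave}) and are bounded by $1$ on $I^*$. A subsequence
converges, with all derivatives on compact subsets of the interior, to a solution
$\vec b\ne0$. The functions $\Di_0\psi_j$ are bounded in $L^2(I^*)$. By interior
elliptic regularity and Rellich's theorem, a further subsequence of $\psi_j$
converges locally in $L^2$ to some $\psi\ne0$.

In the limit $\Sigma_-[\vec b]\otimes\psi=0$. The real analytic function
$\Sigma_-[\vec b]$ thus vanishes on a set of positive measure, and hence
identically. The field strength of $\vec b$ is then self-dual or anti-self-dual,
and the Bianchi identity gives $\partial_\mu F_{\mu\nu}=0$. But for a wave
(\ref{wave}) the Euclidean divergence is
$\partial_\mu F_{\mu\nu}=(\partial_t^2+\Delta)A_\nu=-2A_\nu$. So $\vec b=0$, a
contradiction, and (\ref{local}) holds.

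Now let $S=\sum_Is^2\|\psi\|_I^2$. Then $\||\vec a|\psi\|^2\le S$ and
$\|\nabla\psi\|=\|\Di_0\psi\|\le\|\Di\psi\|+\sqrt S$. Let $I'\subset I^*$ be a
cube of the tiling on which $s_*$ is attained. The Poincar\'e inequality gives
$\|\psi\|_{I^*}^2\le C(\|\psi\|^2_{I'}+\|\nabla\psi\|^2_{I^*})$, and therefore
\[
\sum_Is_*^2\|\psi\|^2_{I^*}\le C(S+\|\Di\psi\|^2),
\]
with $C$ independent of $\epsilon$. The cubes $I^*$ have bounded overlap, so by
duality the squared local $H^{-1}$ norms sum to at most $C$ times the squared
global one. Summing (\ref{local}) and using (\ref{neg}), we find
$S\le C\epsilon S+C'_\epsilon\|\Di\psi\|^2$. A small $\epsilon$ gives
(\ref{coer}).

\medskip
{\bf 2. The mean energy density vanishes.} Vafa and Witten showed that the Dirac
operator has low eigenvalues in every gauge field \cite{VW}. We need a localized
version, which follows from the supersymmetric oscillator \cite{W}. Add four
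Hermitian matrices $\Gamma_\mu$ which, with $\gamma_\mu$, generate the Clifford
algebra on $\mathbb C^{16}$. There $\Di$ acts as four copies of the Dirac
operator. For $y\in\mathbb R^4$ and $R>0$ define
\[
B=\Di+R^{-2}\Gamma_\mu(x-y)_\mu,\qquad
B^2=\Di^2+R^{-4}|x-y|^2+R^{-2}\sum_\mu N_\mu ,
\]
where $N_\mu=-i\gamma_\mu\Gamma_\mu$ with no summation. The $N_\mu$ commute, have
eigenvalues $\pm1$, and have one-dimensional joint eigenspaces. Their product
anticommutes with $B$ and defines a grading.

For $A=0$, the operator $B^2$ is a sum of four oscillators. It has compact
resolvent and exactly one zero mode, so the index of $B$ is $\pm1$. The bounded
perturbation $\hat A$ is relatively compact and preserves the index. Hence $B$ has
a zero mode $\Phi$ with $\|\Phi\|=1$, and the formula for $B^2$ gives
\[
\|\Di\Phi\|^2+R^{-4}\big\||x-y|\Phi\big\|^2\le4R^{-2}.
\]
By (\ref{coer}), the function $v=|\Phi|$ satisfies
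\begin{equation}
\|v\|=1,\qquad \|\nabla v\|+\big\||\vec a|v\big\|\le C/R,\qquad
\int_{|x-y|<3R}v^2\ge\tfrac12 . \label{mode}
\end{equation}

We deduce that
\begin{equation}
\sup_{\vec y}\,R^{-3}\int_{|\vec x-\vec y|<R}|\vec a|^2d^3x\to0
\quad\text{as }R\to\infty. \label{dens}
\end{equation}
Otherwise there are points $y_j$ and radii $R_j\to\infty$ such that the bounded
functions $\rho_j(z)=|\vec a|^2(y_j+R_jz)$ on $\mathbb R^4$ converge weakly-$*$ to
a nonzero $\rho\ge0$. Fix any $z_0$ and $s>0$, and apply (\ref{mode}) with
$y=y_j+R_jz_0$ and $R=sR_j$. In the variable $z$, after normalization, we obtain
functions $v_j$ with $\|\nabla v_j\|\le C/s$ and $\int\rho_jv_j^2\to0$. At least
half of $\int v_j^2$ comes from the ball $\Omega=\{|z-z_0|<3s\}$. A subsequence
converges locally in $L^2$ to a function $v$ with $\rho v^2=0$. The Sobolev
inequality gives $\|v\|_{L^4}\le C/s$, and so
\[
\tfrac12\le\int_\Omega v^2\le Cs^{-2}\,\big|\Omega\cap\{\rho=0\}\big|^{1/2}.
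\]
Thus $\rho$ vanishes on a fixed fraction of every ball. By the Lebesgue density
theorem $\rho=0$ almost everywhere. This contradiction proves (\ref{dens}).

\medskip
{\bf 3. Proof of (\ref{flux}).} For $\lambda>0$ put $G=(\Di+i\lambda)^{-1}$ and
$G_0=(\Di_0+i\lambda)^{-1}$. Since $\Di$ is self-adjoint, $\|\Di G\|\le1$. By
(\ref{coer}), the operators $|\vec a|G$ and $\nabla G$ are bounded uniformly in
$\lambda$.

Let $\Pi$ be convolution with $\phi_k(x)=k^4\phi(kx)$, where $\hat\phi$ is smooth,
lies between $0$ and $1$, equals $1$ for $|p|\le1$ and vanishes for $|p|\ge2$.
Then $\|G_0(1-\Pi)\|\le1/k$ and $\|\Pi\partial_t\|\le2k$. The wave oscillates in
time, so with $\hat E=\partial_t\hat A$ we have
\[
\hat A\psi=-\partial_t(\hat E\psi)+\hat E\,\partial_t\psi .
\]
The Cauchy-Schwarz inequality gives
$\|\Pi\hat E\|^2\le\|\phi\|_{L^1}\sup\,(|\phi_k|*|\vec a|^2)$, which tends to zero
as $k\to0$ by (\ref{dens}). We can therefore fix $k$ such that
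$\|\Pi\hat AG\|\le1/2$ for all $\lambda$.

The resolvent identity reads
\[
G_0=G-G_0(1-\Pi)\hat AG-G_0\Pi\hat AG .
\]
Multiplying by $|\vec a|$, we get
$\||\vec a|G_0\|\le C+C/k+\frac12\||\vec a|G_0\|$. This norm is finite because
$\vec a$ is bounded, so it is bounded uniformly in $\lambda$. In the limit
$\lambda\to0$ we obtain $\||\vec a|\psi\|\le C\|\nabla\psi\|$. Take for $\psi$ a
constant spinor times a cutoff of size $R$ in all four directions. This gives
$R\int_{r<R}|\vec a|^2d^3x\le CR^2$, which is (\ref{flux}).

\medskip
{\bf 4. Radial functions.} With $\chi=rj_l$ and $\Lambda=l(l+1)$ define
\[
e=\chi'^2+(1-\Lambda/r^2)\chi^2,\qquad
\sigma=\chi^2+\chi'^2+\Lambda\chi^2/r^2 .
\]
The Bessel equation gives $e'=2\Lambda\chi^2/r^3\ge0$ and $(re)'=\sigma$, and
$e\to1$ at infinity. Hence
\begin{equation}
\int_0^R\sigma\,dr=Re(R)\le R. \label{cum}
\end{equation}
For $r^2>\Lambda$ put $\beta=1-\Lambda/r^2$. Then
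$e'=\beta'\chi^2\le\beta'e/\beta$, so $e/\beta$ is non-increasing and tends to
$1$. Thus $re(r)\ge r\beta\ge r-\sqrt\Lambda$, as used for the cavity modes.

Expand the Cartesian components of a wave as
$\vec a=\sum\vec c_{lm}j_lY_{lm}$. For each $l$ the quantity
$R^{-1}\int_0^R\chi^2dr$ is at most $1$ and tends to $1/2$. By Fatou's lemma,
(\ref{flux}) implies $\sum|\vec c_{lm}|^2<\infty$. This is (\ref{herg}) with
$\vec h=\sum(-i)^l\vec c_{lm}Y_{lm}$, and dominated convergence gives
(\ref{asym}). Finite partial sums decay at infinity, and by (\ref{herg}) they
approximate $\vec a$ uniformly. So $\vec a$ decays as well.

\medskip
{\bf 5. A bound uniform in $l$.} Here all constants are absolute. For both
harmonics (\ref{harm}) the standard formula for the curl \cite{jackson} gives
\begin{equation}
r^2w=\kappa^2\big[(\chi^2+\chi'^2)|\vec X|^2+\Lambda r^{-2}\chi^2|Y|^2\big],
\label{wl}
\end{equation}
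whose angular integral is $\kappa^2\sigma$. We use two known estimates.

The first states that $\int_{\rm cap}|Y|^2\le C\theta$ for any normalized
spherical harmonic and any cap of radius $\theta$. For $\theta\ge\Lambda^{-1/2}$
this is Eq.~(1.11) of \cite{sogge}. For smaller $\theta$ it follows from
$|Y|^2\le(2l+1)/4\pi$. The same bound holds for $\vec X$, whose Cartesian
components are harmonics of degree $l$.

The second is Krasikov's inequality
$|r^2-\nu^2+\frac14|^{1/4}|J_\nu(r)|<\sqrt{2/\pi}$ for $\nu>\frac12$ \cite{kras}.
In our notation it reads $\chi^2\le r|r^2-\Lambda|^{-1/2}$. For
$r^2\ge\Lambda/4$ it gives $\Lambda\chi^2/r^2\le4r|r^2-\Lambda|^{-1/2}$. For
$r^2<\Lambda/4$ the function $j_l$ is increasing, since
$(r^2j_l')'=(\Lambda-r^2)j_l$, and so
$\Lambda\chi^2/r^2\le4\chi(\sqrt\Lambda/2)^2\le4/\sqrt3$. As
$\sigma=e+2\Lambda\chi^2/r^2$ with $e\le1$, we obtain
\[
\int_{d-s}^{d+s}\sigma\,dr\le C\sqrt{ds},\qquad 0<s\le d/2 .
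\]
A ball of radius $s\le d/2$ centered at distance $d$ from the origin lies in this
shell and in a cone of angle $2s/d$. By (\ref{wl}), the integral of $w$ over the
ball is at most $C\kappa^2s^{3/2}d^{-1/2}$.

Now define
\[
U(\vec x)=\int\frac{w(\vec y)\,|\vec y|^{-1/2}}{4\pi|\vec x-\vec y|}\,d^3y,
\qquad d=|\vec x| .
\]
Summing the ball estimate over $s=2^{-j}d$, $j\ge1$, shows that the region
$|\vec x-\vec y|\le d/2$ contributes at most $C\kappa^2d^{-1/2}$. Elsewhere
$|\vec x-\vec y|\ge\frac13\max(d,|\vec y|)$. The function $r^{-1/2}/\max(d,r)$ is
decreasing, so by (\ref{cum}) the remaining contribution is at most
\[
C\kappa^2\int_0^\infty\frac{r^{-1/2}\,dr}{\max(d,r)}=4C\kappa^2d^{-1/2}.
\]
Therefore $U>0$ and $-\Delta U=w|\vec x|^{-1/2}\ge wU/(C\kappa^2)$. The ground
state inequality $\int|\nabla f|^2\ge\int(-\Delta U/U)f^2$ gives
$\Ha\le C\kappa^2$. By (i) one may take $\kappa_0^2=1/(2C)$.

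\end{document}
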